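# One inner code and the Gilbert–Varshamov bound: a proof by the union bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maeda and Kondo recently proved that random subcodes of randomly scaled algebraic-geometry codes, concatenated with a single binary inner code, attain the low-rate Gilbert–Varshamov asymptotics. Their proof uses moments of order proportional to the block length and the weight distribution of the dual algebraic-geometry code. We prove their theorem at full strength with three short counting lemmas and one union bound. Only the dimension and minimum distance of the algebraic-geometry code are used. The proof gives explicit constants and shows that the random subcode is unnecessary. It also reduces the alphabet size at rate $\varepsilon^2$ from exponential to polynomial in $1/\varepsilon$, answering one of their questions.

## 1. Introduction

Logarithms are to base 2, $h$ is the binary entropy function, and $\operatorname{wt}$ is Hamming weight. The Gilbert–Varshamov (GV) bound gives binary codes of relative distance $\delta$ and rate approaching $1-h(\delta)$.

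Thommesen [12] attained this bound with concatenated codes, using an independent random inner code at each outer coordinate. Barg, Justesen and Thommesen [1] analysed a fixed inner code with a random linear outer code. Doron, Mosheiff and Wootters [2] obtained rate $\varepsilon^2$ and relative distance $1/2-O(\varepsilon)$ with one random inner code and a random linear outer code, and asked which outer codes suffice.

Maeda and Kondo [7] obtained the exact leading GV coefficient with outer codes contained in scaled algebraic-geometry (AG) codes. To our knowledge, theirs is the only previous proof of this result.

### The construction

Let $B\le\mathbb F_2^{n_0}$ be an inner code of even dimension $k_0\ge2$. Put $Q=2^{k_0}$ and $q=\sqrt Q$. Fix an $\mathbb F_2$-linear isomorphism $\phi:\mathbb F_Q\to B$. Applied coordinatewise, it gives a bijection
$$\phi:\mathbb F_Q^n\to B^n\subseteq\mathbb F_2^N,\qquad N=nn_0 .$$

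The base codes come from the following standard fact, which [7] also uses. It is the only external result in our proof.

**Fact** (Garcia–Stichtenoth [4], with Riemann–Roch [11, Chapter 2]). Let $m\ge1$ and $n=(q-1)q^m$. The $m$-th curve of the Garcia–Stichtenoth tower over $\mathbb F_Q$ has genus $g\le n/(q-1)$, a rational point $P_\infty$, and $n$ further specified rational points. For each positive integer $K$ with $g\le K\le n-g$, evaluating $L((K+g-1)P_\infty)$ at these $n$ points gives a linear code $A\le\mathbb F_Q^n$ of dimension $K$ and minimum distance
$$d\ge n+1-K-g. \tag{1}$$

Call such an $A$ a *GS code*. Let $1\le k\le K$, and let $U$ be a random $k$-dimensional subspace of $A$, with any distribution satisfying
$$\Pr[\ell|_U=0]\le Q^{-k}\quad\text{for every nonzero $\mathbb F_Q$-linear }\ell:A\to\mathbb F_Q. \tag{H}$$
For example, the uniform distribution satisfies (H), since the probability is then $(Q^{K-k}-1)/(Q^K-1)$.

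Independently of $U$, choose $\alpha$ uniformly from $(\mathbb F_Q^\times)^n$, and let it act by coordinatewise multiplication. The code to be studied is
$$C=\phi(\alpha U)\le\mathbb F_2^N,\qquad\text{of rate } R=kk_0/N .$$

Given $0<\delta<1/2$, put $\beta=1-2\delta$. Call $x\in\mathbb F_2^N$ *bad* if $\operatorname{wt}(x)<\delta N$ or $\operatorname{wt}(x)>(1-\delta)N$. A linear code is *$\beta$-balanced* if it has no nonzero bad word. In particular, its relative distance is then at least $\delta$.

Following [2, 7], call $B$ *$\tau$-nice* if, for every $i\ge1$, its dual $B^\perp$ has at most $\binom{n_0}{i}2^{\tau n_0-k_0}$ words of weight $i$.

### The theorem

**Theorem 1.** Let $c_0>2$ and $0<\varepsilon\le1/4$. Define $\delta\in(0,1/2)$ by $1-h(\delta)=\varepsilon^2+\varepsilon^4$, and put $\beta=1-2\delta$. Suppose that $B$ is $\varepsilon^2$-nice and
$$n_0\ge c_0\varepsilon^{-2}\log(1/\varepsilon),\qquad k_0\ge n_0\bigl(\log(1+\beta)+2\varepsilon^2\bigr)-2,\qquad R\le\varepsilon^2. \tag{2}$$
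Then, for every $\phi$, every GS code $A$ and every distribution satisfying (H),
$$\Pr[C\text{ is not $\beta$-balanced}]\le 2^{-(1-18\varepsilon^{c_0-2})\,\varepsilon^4N}.$$
In particular, this probability is at most $2^{-\varepsilon^4N/2}$ when $\varepsilon^{c_0-2}\le1/36$.

The main theorem of Maeda and Kondo [7, Theorem 4.3, stated informally as Theorem 1.2] gives the bound $2^{-c\varepsilon^4N}$ for some $c>0$, all small $\varepsilon$ and all large $m$. Their parameters are a particular choice satisfying (2), as we check in Section 3.

### What is new

The contribution is the proof. The argument in [7] has four stages.

1. It expands an $r$-th moment of the bias, with $r$ proportional to $N$, over tuples of coordinates, and splits the result into two terms.
2. It bounds the first term through a moment generating function, Stirling's formula and a saddle-point choice of $r$.
3. It bounds the second term through the weight distribution of $A^\perp$.
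4. It balances the exponents. This requires $K/k$ to be at least of order $\log(1/\varepsilon)$.

We show that Varshamov's union bound applies directly. No nonzero word is much more likely to lie in $\alpha U$ than in a random linear code (Lemmas 2 and 3). The proportion of bad words in $B^n$ obeys almost the same bound as in $\mathbb F_2^N$ (Lemma 4). Multiplying the two estimates proves the theorem. We need no high moments, dual AG code, Stirling's formula or limit in $m$. The result holds at every level of the tower, and it allows $K=k$, that is, $U=A$.

The ingredients have precedents, and we prove each in full. Lemma 2 is the $Q$-ary form of a double count that Tsurumaru and Hayashi [13, Theorem 1] used for universal hashing. It turns (H), a condition on functionals, into the bound on individual words that a union bound needs. Lemma 3 is the Singleton argument combined with averaging over column multipliers, in the tradition of [9, 12, 14]. In [7] this count is applied to $A^\perp$. Lemma 4 is Chernoff's bound combined with MacWilliams' identity; compare [1] and [7, Proposition 3.5].

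## 2. The proof

The three lemmas hold for every inner code $B$ and every $\delta\in(0,1/2)$.

**Lemma 2.** For every nonzero $a\in A$,
$$\Pr[a\in U]\le \frac{Q^{k+1-K}}{Q-1}.$$

*Proof.* Let $p=\Pr[a\in U]$. Let $X$ be the number of linear functionals on $A$ that vanish both at $a$ and on $U$. Then $X=Q^{K-k}$ if $a\in U$, and $X=Q^{K-k-1}$ otherwise.

On the other hand, exactly $Q^{K-1}$ functionals vanish at $a$. By (H), each nonzero one vanishes on $U$ with probability at most $Q^{-k}$. Hence
$$Q^{K-k-1}\bigl(1+(Q-1)p\bigr)=\mathbb E X\le 1+Q^{K-k-1},$$
which rearranges to the claim. ∎

**Lemma 3.** For every nonzero $y\in\mathbb F_Q^n$,
$$\Pr[y\in\alpha U]\le Q^{k+g-n}\Bigl(\frac Q{Q-1}\Bigr)^n.$$

*Proof.* If $\operatorname{wt}(y)<d$, the probability is zero. Otherwise, choose $d-1$ positions where $y$ is nonzero, and fix $\alpha$ outside them. The remaining $(Q-1)^{d-1}$ choices of $\alpha$ give distinct words $\alpha^{-1}y$ at mutual distance less than $d$. At most one of them lies in $A$. Therefore $\Pr[\alpha^{-1}y\in A]\le(Q-1)^{1-d}$.

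Since $U$ is independent of $\alpha$, Lemma 2 gives
$$\Pr[\alpha^{-1}y\in U]\le\frac{Q^{k+1-K}}{(Q-1)^d}=Q^{k+1-K-d}\Bigl(\frac Q{Q-1}\Bigr)^d .$$
Now use (1) and $d\le n$. ∎

**Lemma 4.** Put $W=\sum_{z\in B^\perp}\beta^{\operatorname{wt}(z)}$. Then $B^n$ has at most $2\,Q^nW^n\,2^{-(1-h(\delta))N}$ bad words.

*Proof.* Consider the two positive functions
$$f_\pm(x)=\prod_{j=1}^N\bigl(1\pm\beta(-1)^{x_j}\bigr).$$
If $x$ is bad, one of $f_+(x)$ and $f_-(x)$ is at least
$$(1+\beta)^{(1-\delta)N}(1-\beta)^{\delta N}=2^{(1-h(\delta))N}.$$
The equality holds because $1+\beta=2(1-\delta)$ and $1-\beta=2\delta$.

For uniform $b\in B$, the mean of $(-1)^{z\cdot b}$ is $1$ if $z\in B^\perp$ and $0$ otherwise. Expanding the product therefore gives
$$0<\mathbb E_{b\in B}\prod_{j=1}^{n_0}\bigl(1\pm\beta(-1)^{b_j}\bigr)=\sum_{z\in B^\perp}(\pm\beta)^{\operatorname{wt}(z)}\le W.$$
The blocks of a uniform word of $B^n$ are independent, so $f_++f_-$ has mean at most $2W^n$ on $B^n$. Markov's inequality and $|B^n|=Q^n$ finish the proof. ∎

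**The union bound.** Apply Lemma 3 to $y=\phi^{-1}(x)$ for each nonzero bad word $x\in B^n$. By Lemma 4,
$$\Pr[C\text{ is not $\beta$-balanced}]\le Q^k\,2^{-(1-h(\delta))N}\cdot\left[2\,Q^g\Bigl(\frac Q{Q-1}\Bigr)^nW^n\right].$$
We have $n\ge q$, $g\le2n/q$, $Q-1\ge q$, and $\log(1+u)\le2u$ for $u\ge0$. So the logarithm of the bracket is at most
$$n\left(\frac1q+\frac{2k_0}q+\frac2q+2(W-1)\right).$$
Since $Q^k=2^{RN}$ and $k_0\ge2$, we obtain
$$\Pr[C\text{ is not $\beta$-balanced}]\le2^{-(1-h(\delta)-R)N+\eta n},\qquad \eta:=\frac{4k_0}q+2(W-1). \tag{3}$$

**Proof of Theorem 1.** Put $t=\varepsilon^2n_0$. By (2), $t\ge4$ and $2^{-t}\le\varepsilon^{c_0}$. Niceness, the binomial theorem and (2) give
$$W-1\le2^{t-k_0}(1+\beta)^{n_0}\le4\cdot2^{-t}.$$
Also $k_0\ge2t-2\ge3$, and $u2^{-u/2}$ is decreasing for $u\ge3$. Thus
$$k_0/q=k_02^{-k_0/2}\le4t\,2^{-t}.$$
It follows that $\eta\le(16t+8)2^{-t}\le18t\varepsilon^{c_0}$, and so $\eta n\le18\varepsilon^{c_0+2}N$. Since $1-h(\delta)-R\ge\varepsilon^4$, the theorem follows from (3). ∎

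## 3. The statement of Maeda and Kondo

Fix $c_0>2$ and $c_A>0$. The parameters in [7] are
$$n_0=\lceil c_0\varepsilon^{-2}\log(1/\varepsilon)\rceil,\qquad K=\lfloor c_A\varepsilon\log(1/\varepsilon)\,n\rfloor,\qquad k=\lfloor\varepsilon^2N/k_0\rfloor,$$
with $k_0$ an even integer within $2$ of $n_0(\log(1+\beta)+2\varepsilon^2)$. They satisfy (2), and $0\le\varepsilon^2-R<k_0/N$.

Hence Theorem 1 gives [7, Theorem 4.3] with $c=1/2$. The further hypothesis $c_A>\sqrt2(\ln2)^{3/2}$ imposed there is not needed. For completeness, we verify the assertions that accompany that theorem.

**The distance.** The series
$$1-h(\delta)=\frac1{\ln2}\sum_{j\ge1}\frac{\beta^{2j}}{2j(2j-1)}$$
has positive coefficients summing to $1$. Thus $\beta^2/(2\ln2)\le\varepsilon^2+\varepsilon^4\le\beta^2$. It follows that $\varepsilon\le\beta\le2\varepsilon$ and
$$\delta\ge\frac12-\sqrt{\frac{\ln2}2}\Bigl(\varepsilon+\frac{\varepsilon^3}2\Bigr).$$

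**The codes exist.** We have $k_0/n_0=\Theta(\varepsilon)$ and $n\ge q\ge\varepsilon^{-c_0}/2$. Hence $k/n=\Theta(\varepsilon)$ and $g/n=O(\varepsilon^{c_0})$. For small $\varepsilon$, this gives $k_0<n_0$, $k\ge1$ and $g\le k\le K\le n-g$. In particular, the choice $K=k$ is also admissible.

A fixed nonzero vector lies in the dual of a uniformly random $[n_0,k_0]$ code with probability at most $2^{-k_0}$. By Markov's inequality at each weight, such a code fails to be $\varepsilon^2$-nice with probability at most $n_02^{-\varepsilon^2n_0}\le n_0\varepsilon^{c_0}$. This tends to $0$ with $\varepsilon$. So $B$ and $\phi$ can be found once, independently of $m$.

**A fixed outer code.** There are at most $2^{n_0k_0}$ inner maps. For large $m$, a union bound therefore gives one outer code $\alpha U$ that works for every inner map with nice image. This is [7, Corollary 4.4], their answer to the question of [2].

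**Algorithms.** These are standard, are the same as in [7, Section 5], and do not depend on the distance proof. Fix $\varepsilon$. A generator matrix of $A$ can be computed in polynomial time [10]. So $C$ can be sampled and encoded efficiently whenever $U$ can be sampled efficiently, for example when $U$ is uniform or $U=A$.

The code $A$, and hence $\alpha A$, can be decoded in polynomial time from $e$ errors and $e'$ erasures when $2e+e'<n+1-K-g$ (see [6]). Generalized minimum distance decoding [3] then corrects any number of errors in $C$ smaller than
$$\tfrac12\,d(B)\,(n+1-K-g), \tag{4}$$
where $d(B)$ is the minimum distance of $B$.

## 4. A by-product: an explicit inner code and a polynomial alphabet

The construction in [7] has $Q=2^{\Theta(\varepsilon^{-1}\log(1/\varepsilon))}$. Section 6.3 of that paper asks to reduce $Q$ while keeping the distance guarantee, the $O(\varepsilon N)$-bit description of the random choices, and the decoding radius $1/4-O(\sqrt\varepsilon)$. Inequality (3) does this with a classical inner code.

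Put $s=\lfloor\log(\varepsilon^{-1}\ln(1/\varepsilon))\rfloor$ and $n_0=2^s-1$. Let $B$ be the dual of the binary primitive narrow-sense BCH code of length $n_0$ and designed distance $17$. For large $s$, the BCH dimension formula, the BCH bound and the Carlitz–Uchiyama bound [8, Chapter 9] give
$$k_0=8s,\qquad d(B^\perp)\ge17,\qquad d(B)\ge2^{s-1}-7\cdot2^{s/2}.$$
In particular,
$$Q\le\bigl(\varepsilon^{-1}\ln(1/\varepsilon)\bigr)^8 .$$

**Corollary 5.** Let $\varepsilon$ be sufficiently small, and let $\beta$ be as in Theorem 1. Take this $B$ and any $\phi$. For any $m\ge1$, let $A$ be the GS code of dimension $K=\lfloor\varepsilon^2N/k_0\rfloor$. Then $\phi(\alpha A)$ is $\beta$-balanced with probability at least $1-2^{-\varepsilon^4N/2}$.

The only random choice is $\alpha$, which is described by $O(\varepsilon N)$ bits. For fixed $\varepsilon$, a fraction $1/4-O(\sqrt\varepsilon)$ of errors can be corrected in polynomial time.

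*Proof.* For small $\varepsilon$ we have $k_0/n_0=\Theta(\varepsilon)$ and $n\ge q=2^{4s}\ge\varepsilon^{-4}$. Hence $K/n=\Theta(\varepsilon)$ and $g/n\le2\varepsilon^4$, so $A$ exists. The choice $U=A$ satisfies (H).

Changing the last eight ones of a nonzero word of $B^\perp$ to zeros is an injective operation, because two words with the same image are at distance at most $16$. Therefore
$$W-1\le\beta^8\sum_{z\in\mathbb F_2^{n_0}}\beta^{\operatorname{wt}(z)}=\beta^8(1+\beta)^{n_0}\le(2\varepsilon)^8e^{2\varepsilon n_0}\le256\,\varepsilon^6 .$$
Thus $\eta\le32s\varepsilon^4+512\varepsilon^6\le\varepsilon^4n_0/2$ for small $\varepsilon$, and (3) gives the probability bound.

The vector $\alpha$ takes $nk_0=O(\varepsilon N)$ bits. Finally, $d(B)/n_0\ge1/2-O(\sqrt\varepsilon)$ and $(K+g)/n=O(\varepsilon)$, so (4) gives the decoding radius. ∎

With independent inner codes at the outer coordinates, efficiently decodable low-rate codes meeting the GV bound were obtained earlier by Guruswami and Indyk [5].

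## Appendix: the moment inequality of [7]

Nothing above uses this appendix. It records the general inequality from which Maeda and Kondo start [7, Theorem 1.1], and explains why that route cannot give $K=k$.

Let $A$ be any linear code and let $r\ge2$ be even. For $V\in\{1,\dots,N\}^r$, put $\lambda_V(x)=x_{V_1}+\dots+x_{V_r}$. Let $Z(\alpha)$ count the tuples $V$ for which $\lambda_V$ vanishes on $\phi(\alpha A)$. Their two terms add up to the right side of
$$\Pr[C\text{ is not $\beta$-balanced}]\le Q^k(\beta N)^{-r}\,\mathbb E_\alpha Z(\alpha). \tag{5}$$

Their proof, in this notation, is as follows. Expanding the power gives
$$\sum_{0\ne x\in C}(N-2\operatorname{wt}(x))^r=\sum_V\bigl(Q^k\,\mathbf 1[\lambda_V|_C=0]-1\bigr).$$
For fixed $\alpha$, the map $a\mapsto\lambda_V(\phi(\alpha a))$ is the trace of an $\mathbb F_Q$-linear functional on $A$. It vanishes on $U$ exactly when that functional does. By (H), each tuple not counted by $Z(\alpha)$ contributes at most $0$ in expectation. Markov's inequality gives (5).

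The same expansion shows that $Z(\alpha)$ is the mean of $(N-2\operatorname{wt}(x))^r$ over all of $\phi(\alpha A)$, including the zero word. The right side of (5) is therefore at least $Q^{k-K}\beta^{-r}$, which exceeds $1$ when $K=k$. The union bound in Section 2 runs over nonzero words only, so it avoids this loss.
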